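\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Var}{\mathrm{Var}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A One-Vector Proof for the Existence of ``Good'' Chains of Nested Lattices}
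\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of a theorem of Ordentlich and Erez: there are chains of nested lattices, with any prescribed limiting volumes per dimension, whose members are all good for MSE quantization and for coding in the presence of semi norm-ergodic noise. The whole chain is generated by a cubic lattice of codimension one and a single random real vector. Goodness for quantization then follows from one application of Chebyshev's inequality, and goodness for coding from one union bound. The argument takes about a page. It involves no primes or linear codes, no counting of integer points in a ball, and no invariant measure on the space of lattices.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Random coding arguments ask little of a codebook. For channel coding it is enough that each competing codeword be uniformly distributed, and for source coding it is enough that the codewords be, in addition, pairwise independent. Much of the labor in existence proofs for lattices goes into imitating these two properties. Our purpose is to point out an ensemble of nested lattices in which both hold exactly, and for obvious reasons.

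Averaging over lattices goes back to the Minkowski--Hlawka theorem~\cite{hlawka} and to Siegel's mean value formula~\cite{siegel}. Along these lines, Poltyrev~\cite{poltyrev} showed that lattices can withstand additive white Gaussian noise (AWGN) up to the limit set by their density. Such lattices are called \emph{good for coding}. Lattices that are \emph{good for MSE quantization}, meaning that the second moment of their Voronoi region is asymptotically that of a ball of equal volume, were obtained in~\cite{zf96} from a covering theorem of Rogers~\cite{rogers59}. Loeliger~\cite{loeliger} recast the averaging in terms of random $p$-ary linear codes lifted by Construction~A, and Erez, Litsyn and Zamir~\cite{elz} showed that these lattices have both properties at once.

Applications usually call for several good lattices, each contained in the next. A nested pair underlies the capacity-achieving scheme of Erez and Zamir~\cite{ez04}, and longer chains are used in networks. The early existence proofs~\cite{ez04,kp07,ng11} start from a lattice that is good for covering. Ordentlich and Erez~\cite{oe} removed this prerequisite by lifting subcodes of one random linear code, and extended the analysis to semi norm-ergodic noise. Qi, Feng and Huang~\cite{qfh} later streamlined the capacity proof by treating nested lattice codes in parallel with nested linear codes.

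Passing through a finite field has a cost. In~\cite{oe} one chooses a prime of order $n^{3/2}$, controls the rank of the generating matrix, and accounts for linearly dependent pairs of messages. One also bounds the number of integer points in a ball from both sides, and carries the resulting errors through the two goodness proofs. A different route was recently taken by Ordentlich~\cite{cdf}, who derived both goodness properties of a single random lattice, for Gaussian noise, from Jensen's inequality. That derivation is brief, and its finite-dimensional bounds are sharper than ours, but it takes as given the invariant probability measure on $\mathrm{SL}_n(\RR)/\mathrm{SL}_n(\ZZ)$ and Siegel's formula.

We prove the main theorem of~\cite{oe} with none of these tools. Our lattices consist of closely spaced parallel copies of an $(n-1)$-dimensional cubic lattice, with the $t$th copy shifted by $t\bU$ for one random vector $\bU$. Since $\bU$ is real, each of its nonzero integer multiples is exactly uniform on the torus, so the probability of hitting a ball is a ratio of volumes. The volume of the lattice is not random. Nesting amounts to deleting every other copy, as many times as needed. Finally, the last coordinate requires no careful analysis, because it costs only a factor linear in $n$ for coding and an additive constant for quantization.

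The ingredients are old. Averaging over the shift of such a stack of layers is the device of Davenport and Rogers~\cite{dr47} for proving the Minkowski--Hlawka theorem; see also~\cite{rogers55}. Obtaining pairwise independence from a random translate is the familiar coset code argument~\cite[Sec.~6.2]{gallager}, and random cosets were applied to lattice quantization in~\cite{ge}. From~\cite{oe} we keep the outline of the analysis: a second moment bound backed by a worst-case bound from a cubic sublattice, a union bound over a ball, and the use of the lower bound on the normalized second moment to pass from averages to individual lattices. What we add is the observation that the Davenport--Rogers lattices come in nested chains, for which this outline can be carried out in a few lines.

\section{Preliminaries on Lattices}
\label{sec:prelim}

For a full-rank lattice $\Lambda\subset\RR^n$, let $\CV$ be its Voronoi region, $V(\Lambda)$ the volume of $\CV$, and $d(\by,\Lambda)$ the Euclidean distance from $\by$ to $\Lambda$. The second moment and the normalized second moment of $\Lambda$ are
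\begin{align}
\sigma^2(\Lambda)\triangleq\frac1n\EE\, d^2(\bY,\Lambda),\qquad
G(\Lambda)\triangleq\frac{\sigma^2(\Lambda)}{V^{\frac2n}(\Lambda)},\nonumber
\end{align}
where $\bY$ is uniform on $\CV$. As $d(\cdot,\Lambda)$ is $\Lambda$-periodic, the distribution of $d(\bY,\Lambda)$ does not change if $\CV$ is replaced by any other fundamental cell. Logarithms are to the base $2$.

Two textbook facts will be used. By Stirling's formula, the volume $V_n$ of the unit ball in $\RR^n$ satisfies
\begin{align}
\lim_{n\to\infty}nV_n^{\frac2n}=2\pi e.\label{eq:ball}
\end{align}
Also, every lattice satisfies
\begin{align}
G(\Lambda)\geq\frac{1}{2\pi e},\label{eq:lower}
\end{align}
because the differential entropy $\log V(\Lambda)$ of $\bY$ cannot exceed $\frac n2\log(2\pi e\sigma^2(\Lambda))$, that of a white Gaussian vector of equal power.

\begin{definition}
Lattices $\Lambda^{(n)}\subset\RR^n$ are \emph{good for MSE quantization} if $G(\Lambda^{(n)})\to1/(2\pi e)$.
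\end{definition}

\begin{definition}
A \emph{noise} $\bZ$ is a sequence of random vectors, one in each dimension $n$, with finite effective variance $\sigma_\bZ^2\triangleq\frac1n\EE\|\bZ\|^2$. It is \emph{semi norm-ergodic} if $\Pr(\|\bZ\|^2>(1+\delta)n\sigma_\bZ^2)\to0$ for every $\delta>0$. When $\sigma^2_\bZ$ varies with $n$, a condition $\sigma^2_\bZ<P$ stands for $\limsup_n\sigma^2_\bZ<P$.
\end{definition}

Call a vector $\bz$ \emph{bad} for $\Lambda$ if $\|\bz-\lambda\|\leq\|\bz\|$ for some $\lambda\in\Lambda\setminus\{\mathbf{0}\}$, and put
\begin{align}
P_e(\Lambda,\bZ)\triangleq\Pr(\bZ\text{ is bad for }\Lambda),\nonumber
\end{align}
where the probability is over $\bZ$ alone. Whichever lattice point is sent, and however ties are broken, nearest neighbor decoding errs with probability at most $P_e(\Lambda,\bZ)$.

\begin{definition}
Lattices $\Lambda^{(n)}$ with $V^{\frac2n}(\Lambda^{(n)})\to\Phi>0$ are \emph{good for coding} with respect to a family of semi norm-ergodic noises if $P_e(\Lambda^{(n)},\bZ)\to0$ for each $\bZ$ in the family with $\sigma_\bZ^2<\Phi/(2\pi e)$.
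\end{definition}

\section{Main Results}
\label{sec:main}

We prove~\cite[Theorem~1]{oe} in the following form.

\begin{theorem}
\label{thm:main}
Let $\alpha_1<\cdots<\alpha_L$ be real numbers, and let $\bZ_1,\bZ_2,\ldots$ be any semi norm-ergodic noises. There are lattice chains $\Lambda_1^{(n)}\subset\cdots\subset\Lambda_L^{(n)}$ such that, for every $\ell$,
\begin{enumerate}
\item $\Lambda_\ell^{(n)}$ is good for MSE quantization, and good for coding with respect to $\{\bZ_1,\bZ_2,\ldots\}$;
\item $\lim_{n\to\infty}V^{\frac2n}(\Lambda_\ell^{(n)})=2\pi e2^{-\alpha_\ell}$.
\end{enumerate}
Moreover, the chains come from an ensemble that does not depend on the noises. Over this ensemble $\EE\,G(\Lambda^{(n)}_\ell)\to1/(2\pi e)$, and $\EE\,P_e(\Lambda^{(n)}_\ell,\bZ)\to0$ for every semi norm-ergodic noise $\bZ$ with $\sigma^2_\bZ<2^{-\alpha_\ell}$.
\end{theorem}

In Section~\ref{sec:ensemble} we define the ensemble and derive Theorem~\ref{thm:main} from two inequalities for a single lattice. These are proved in Section~\ref{sec:proof}.

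\begin{remark}
\label{rem:order}
The noises are arbitrary, but they are specified before a member of the ensemble is selected. The definition of goodness in~\cite{oe} speaks of any semi norm-ergodic noise without making this order explicit, while the estimate proved there~\cite[Theorem~6, part~3]{oe} likewise fixes the noise before the lattice is drawn. The order cannot be reversed: we show in Section~\ref{sec:noise} that every sequence of lattices fails against a noise tailored to it. That section is not needed for the proof.
\end{remark}

The form of the result used in coding schemes~\cite[Theorem~2]{oe} follows at once.

\begin{corollary}
Given $P_1>\cdots>P_L>0$, the chains in Theorem~\ref{thm:main} can be taken to satisfy $\sigma^2(\Lambda_\ell^{(n)})\to P_\ell$ for all $\ell$, and
\begin{align}
\frac1n\log\left|\Lambda_\ell^{(n)}\cap\CV_i^{(n)}\right|\to\frac12\log\frac{P_i}{P_\ell},\qquad i<\ell.\nonumber
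\end{align}
\end{corollary}

\begin{proof}
Take $\alpha_\ell=-\log P_\ell$, and use $\sigma^2=GV^{\frac2n}$ and $|\Lambda_\ell\cap\CV_i|=V(\Lambda_i)/V(\Lambda_\ell)$.
\end{proof}

\section{An Ensemble Generated by One Random Vector}
\label{sec:ensemble}

Let $m\triangleq n-1\geq1$, and write $\RR^n=\RR^m\times\RR$. For $\bu\in\RR^m$ and a positive integer $M$, define the lattice
\begin{align}
\Lambda(\bu,M)\triangleq\left\{\left(n\ba+t\bu,\ \frac tM\right)\ :\ \ba\in\ZZ^m,\ t\in\ZZ\right\}.\nonumber
\end{align}
The points with a given $t$ form \emph{layer} $t$. Let $\CC\triangleq[-\frac n2,\frac n2)^m$. For every $\bu$, the box $\CC\times[0,\frac1M)$ is a fundamental cell: to move a point into it, its last coordinate dictates $t$, and the others then dictate $\ba$. Hence $V(\Lambda(\bu,M))=n^m/M$. If $M$ is even, the even layers form the sublattice
\begin{align}
\Lambda(2\bu,M/2)\subset\Lambda(\bu,M).\label{eq:nest}
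\end{align}

Let $\bx^*\in\CC$ be the reduction of $\bx\in\RR^m$ modulo $n\ZZ^m$, so that $\|\bx^*\|$ is the distance from $\bx$ to $n\ZZ^m$. A random vector $\bU$ is \emph{uniform modulo $n$} if $\bU^*$ is uniform on $\CC$. In that case, for any fixed $\bx\in\RR^m$,
\begin{align}
\bx+t\bU\text{ is uniform modulo $n$ for all }t\in\ZZ\setminus\{0\},\label{eq:unif}
\end{align}
since the coordinates of $\bx+t\bU^*$ are independent, and each is uniform on an interval made of $|t|$ full periods.

\begin{definition}[One-vector ensemble]
Put $\Phi_\ell\triangleq2\pi e2^{-\alpha_\ell}$ and $k_\ell\triangleq\lceil m\log n-\frac n2\log\Phi_\ell\rceil$, and let $n$ be so large that $0<k_1<\cdots<k_L$. Draw $\bU$ uniformly from $\CC$, and set
\begin{align}
\Lambda_\ell\triangleq\Lambda\left(2^{k_L-k_\ell}\bU,\ 2^{k_\ell}\right),\qquad\ell=1,\ldots,L.\nonumber
\end{align}
\end{definition}

By~\eqref{eq:nest} we have $\Lambda_1\subset\cdots\subset\Lambda_L$, and by~\eqref{eq:unif} the next theorem applies to each $\Lambda_\ell$.

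\begin{theorem}
\label{thm:single}
Let $\Lambda=\Lambda(\bU,M)$, where $\bU$ is uniform modulo $n$, and define $\rho>0$ by $V_m\rho^m=n^m/M$. For any $0<r<n/2$ and any random vector $\bZ\in\RR^n$ independent of $\bU$,
\begin{align}
\EE\left[n\sigma^2(\Lambda)\right]&\leq r^2+1+n^3(\rho/r)^m,\label{eq:quant}\\
\EE\left[P_e(\Lambda,\bZ)\right]&\leq\Pr(\|\bZ\|>r)+2n(r/\rho)^m.\label{eq:code}
\end{align}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The volume $V(\Lambda_\ell)=n^m2^{-k_\ell}$ is within a factor of $2$ of $\Phi_\ell^{n/2}$, which gives part~2. By~\eqref{eq:ball}, the corresponding radius $\rho_\ell$ satisfies $\rho_\ell^2/n\to2^{-\alpha_\ell}$. The radii
\begin{align}
r_\ell^{\pm}\triangleq n^{\pm3/m}\rho_\ell\nonumber
\end{align}
therefore also satisfy $(r^\pm_\ell)^2/n\to2^{-\alpha_\ell}$, and are eventually smaller than $n/2$. Using~\eqref{eq:lower}, and then~\eqref{eq:quant} with $r=r_\ell^+$, we get
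\begin{align}
\frac1{2\pi e}\leq\EE\,G(\Lambda_\ell)\leq\frac{(r_\ell^+)^2+2}{nV^{\frac2n}(\Lambda_\ell)}\to\frac1{2\pi e}.\label{eq:meanG}
\end{align}
If $\bZ$ is semi norm-ergodic and $\sigma_\bZ^2<2^{-\alpha_\ell}$, then $(r_\ell^-)^2>(1+\delta)n\sigma_\bZ^2$ for some $\delta>0$ and all large $n$. Thus~\eqref{eq:code} with $r=r_\ell^-$ gives
\begin{align}
\EE\,P_e(\Lambda_\ell,\bZ)\leq\Pr(\|\bZ\|>r_\ell^-)+\frac2{n^2}\to0.\label{eq:meanP}
\end{align}
This proves the claims about the ensemble. To select a member, let $J_\ell\triangleq\{j:\sigma^2_{\bZ_j}<2^{-\alpha_\ell}\}$ and
\begin{align}
F_n\triangleq\sum_{\ell=1}^L\bigg[\Big(G(\Lambda_\ell)-\frac1{2\pi e}\Big)+\sum_{j\in J_\ell}2^{-j}P_e(\Lambda_\ell,\bZ_j)\bigg].\nonumber
\end{align}
By~\eqref{eq:meanG}, \eqref{eq:meanP} and dominated convergence, $\EE F_n\to0$. In each dimension, fix a value of $\bU$ for which $F_n\leq\EE F_n$. All the terms of $F_n$ are nonnegative, so each tends to zero along the selected chains. This is part~1.
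\end{proof}

\section{Proof of Theorem~\ref{thm:single}}
\label{sec:proof}

Put $\mu\triangleq(r/\rho)^m$. Since $r<n/2$, the ball of radius $r$ about the origin of $\RR^m$ lies inside $\CC$. Any $\bW$ that is uniform modulo $n$ therefore satisfies
\begin{align}
\Pr(\|\bW^*\|\leq r)=\frac{V_mr^m}{n^m}=\frac\mu M.\label{eq:hit}
\end{align}

\subsection{Goodness for MSE Quantization}

Let $\bY=(\bX,H)$ be uniform on the fundamental cell $\CC\times[0,\frac1M)$ and independent of $\bU$, and put $\bW_t\triangleq\bX-t\bU$. In each of the layers $t=0,\ldots,M-1$ the last coordinate is within $1$ of $H$, so
\begin{align}
d^2(\bY,\Lambda)\leq1+\min_{0\leq t<M}\|\bW_t^*\|^2\leq n^3.\label{eq:dist}
\end{align}

The vectors $\bW_t^*$ are uniform on $\CC$ and pairwise independent. Indeed, $\bW_s^*$ is uniform given $\bU$, and hence is independent of $\bU$. For $t\neq s$, it then follows from~\eqref{eq:unif} that $\bW_t^*=(\bW_s^*+(s-t)\bU)^*$ is uniform given $\bW_s^*$.

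Let $S$ be the number of $t\in\{0,\ldots,M-1\}$ with $\|\bW_t^*\|\leq r$. By~\eqref{eq:hit} and pairwise independence, $\EE S=\mu$ and $\Var(S)\leq\mu$. Chebyshev's inequality and~\eqref{eq:dist} give
\begin{align}
\Pr\left(d^2(\bY,\Lambda)>r^2+1\right)\leq\Pr(S=0)\leq\frac1\mu.\label{eq:tail}
\end{align}
Hence $\EE[n\sigma^2(\Lambda)]=\EE\,d^2(\bY,\Lambda)\leq r^2+1+n^3/\mu$, which is~\eqref{eq:quant}.

\subsection{Goodness for Coding}

Fix $\bz=(\bx,h)$ with $\|\bz\|\leq r$. If $\bz$ is bad, some nonzero $\lambda\in\Lambda$ has $\|\bz-\lambda\|\leq r$, and so $\|\lambda\|\leq2r<n$. The nonzero points of layer $0$ have norm at least $n$, as do all points of the layers with $|t|\geq nM$. Thus $\lambda$ lies in a layer $t$ with $0<|t|<nM$, and for this $t$ we have $\|(\bx-t\bU)^*\|\leq r$. By~\eqref{eq:unif}, \eqref{eq:hit} and the union bound,
\begin{align}
\Pr(\bz\text{ is bad for }\Lambda)\leq2nM\cdot\frac\mu M=2n\mu.\label{eq:point}
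\end{align}
Averaging over $\bZ$ gives~\eqref{eq:code}. This completes the proofs of Theorems~\ref{thm:single} and~\ref{thm:main}.\hfill$\square$

\section{Noise That Is Not Specified in Advance}
\label{sec:noise}

We first justify the last claim of Remark~\ref{rem:order}.

\begin{proposition}
Suppose that $V^{\frac2n}(\Lambda^{(n)})\to2\pi eP$ with $P>0$. There is a zero-mean semi norm-ergodic noise of effective variance $3P/4$ under which nearest neighbor decoding of $\Lambda^{(n)}$ errs with probability one for all large $n$.
\end{proposition}

\begin{proof}
Blichfeldt~\cite{blichfeldt} proved that a packing of equal balls in $\RR^n$ has density at most $\frac{n+2}{2}2^{-n/2}$. A shortest nonzero vector $\bv\in\Lambda^{(n)}$ therefore satisfies
\begin{align}
V_n\left(\frac{\|\bv\|}{2}\right)^n\leq\frac{n+2}{2}\,2^{-\frac n2}\,V(\Lambda^{(n)}),\nonumber
\end{align}
and by~\eqref{eq:ball}, $\|\bv\|^2/4\leq(\frac12+o(1))nP$. Let $\bZ=\pm\sqrt{3nP/4}\,\bv/\|\bv\|$ with a fair random sign. Its norm is constant, so it is semi norm-ergodic. For large $n$ we have $\|\bZ\|>\|\bv\|/2$, so $\bZ$ is strictly closer to $\bv$ or to $-\bv$ than to the origin.
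\end{proof}

This noise succeeds by aiming in a particular direction. A single sequence of chains does serve all noises that have no preferred direction.

\begin{corollary}
\label{cor:iso}
The chains in Theorem~\ref{thm:main} can be taken to be good for coding also with respect to the family of all rotation invariant semi norm-ergodic noises.
\end{corollary}

\begin{proof}
For each rational $s>0$, add to the list $\bZ_1,\bZ_2,\ldots$ the noise $\mathbf{S}_s$ that is uniform on the sphere of radius $\sqrt{ns}$. The vectors that are not bad for a lattice form a convex set containing the origin. Hence, for rotation invariant $\bZ$,
\begin{align}
P_e(\Lambda_\ell,\bZ)\leq\Pr(\|\bZ\|^2>ns)+P_e(\Lambda_\ell,\mathbf{S}_s).\nonumber
\end{align}
If $\bZ$ is semi norm-ergodic and $\sigma_\bZ^2<s<2^{-\alpha_\ell}$, both terms tend to zero.
\end{proof}

In particular, if the transmitter and receiver turn these fixed chains by a shared uniformly random rotation, independent of the noise, the average error probability of $\Lambda_\ell$ vanishes for \emph{every} semi norm-ergodic noise with $\sigma^2_\bZ<2^{-\alpha_\ell}$.

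Finally, the effective noise in the scheme of~\cite{ez04} contains a dither drawn from the Voronoi region of the coarse lattice, and so it depends on the chain. The ensemble tolerates this dependence. Concentration of the norm of such mixtures is the subject of~\cite[Theorem~3]{oe}, and here we take it as a hypothesis.

\begin{proposition}
Draw a chain from the one-vector ensemble and fix $i<\ell$. Given $\bU$, let $\bD$ be uniform on $\CV_i$. Let $\bN$ be independent of $(\bU,\bD)$, and let $\bZ=a\bN+b\bD$ with $a,b\in\RR$. If $\Pr(\|\bZ\|^2>ns)\to0$ for some $0<s<2^{-\alpha_\ell}$, then $\Pr(\bZ\text{ is bad for }\Lambda_\ell)\to0$. Both probabilities are over $(\bU,\bD,\bN)$.
\end{proposition}

\begin{proof}
Put $r=\sqrt{ns}$ and $R^2=(r_i^+)^2+1$. By~\eqref{eq:tail}, $\Pr(\|\bD\|>R)\leq n^{-3}$. Given $(\bU,\bN)$, the density of $\bD$ is at most $1/V(\Lambda_i)$. Replace it by this constant on the ball of radius $R$, and apply~\eqref{eq:point} for each fixed value of $\bN$ and each point of the ball. The probability that $\bZ$ is bad is then at most
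\begin{align}
\Pr(\|\bZ\|>r)+\frac1{n^3}+\frac{V_nR^n}{V(\Lambda_i)}\cdot2n\left(\frac r{\rho_\ell}\right)^m.\nonumber
\end{align}
By~\eqref{eq:ball}, $V_nR^n/V(\Lambda_i)=2^{o(n)}$, whereas $(r/\rho_\ell)^m$ decays exponentially.
\end{proof}

Adding the conditional probability of this event given $\bU$ to $F_n$ selects chains that are good for the mixture noise as well.

\end{document}
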